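\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{F}_2}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Pointed groups and characteristic subgroups in exponent four]
{Pointed groups of exponent four are finitely based and free groups of exponent four satisfy the maximal condition on characteristic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

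\begin{abstract}
Let $B$ be the free group of exponent four of countably infinite rank.
We prove that, for every finite subset $S$ of $B$, the normal subgroups invariant under all automorphisms fixing $S$ pointwise satisfy the ascending chain condition.
In particular, $B$ satisfies the maximal condition on characteristic subgroups, and every variety of groups of exponent four with finitely many constants is finitely based.
Each of these statements strengthens the recent theorem that the Burnside variety of exponent four is hereditarily finitely based, which our proof does not use.
We also show that, over any commutative Noetherian ring of characteristic two, every variety of group representations satisfying $(x-1)^3=0$ is finitely based, again with constants allowed.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{variety} of groups is the class of all groups that satisfy a given set of laws.
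It is \emph{finitely based} if finitely many laws define it, and \emph{hereditarily finitely based} if the same holds for each of its subvarieties.
The subvarieties correspond to the fully invariant subgroups of the relatively free group of countably infinite rank.
Hence a finitely based variety is hereditarily finitely based precisely when these subgroups satisfy the ascending chain condition (ACC).

Oates and Powell~\cite{OP} proved that every finite group has a finite basis of laws.
Cohen~\cite{Cohen} proved the same for metabelian groups, and Krasil'nikov~\cite{Kras} for nilpotent-by-abelian groups.
Ol'shanskii~\cite{Olsh} showed that nonfinitely based varieties of groups exist.
Bryant~\cite{Bryant73} and Kleiman~\cite{Kleiman} found one of exponent eight, and Gao and Zhou~\cite{GZ} have recently constructed a minimal one of that exponent.
See~\cite{GK} for a survey.

Exponent four has proved much harder.
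Groups of exponent four are locally finite by a theorem of Sanov~\cite{Sanov}, but Razmyslov~\cite{Razm} showed that they need not be soluble, so the theorems on soluble varieties do not cover them.
Their finite basis problem was studied by Quick~\cite{Quick}.
Very recently, the preprint~\cite{Specht4} established that every variety of groups of exponent four is finitely based.

That theorem concerns subgroups invariant under \emph{all} endomorphisms.
There are two classical ways to ask for less invariance, and in general each makes a real difference.
One may use only automorphisms: a free group of infinite rank has characteristic subgroups that are not fully invariant~\cite{Bryant74}.
One may also keep finitely many generators fixed.
This leads to \emph{pointed groups}, that is, groups with finitely many elements named by constants.
The Oates--Powell theorem fails for pointed groups~\cite{Bryant82}, so a finite basis theorem need not survive the addition of constants.

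We show that in exponent four the chain condition survives both changes at once.
Throughout, ``exponent four'' means exponent dividing four, and $B$ is the free group of exponent four of countably infinite rank.

\begin{theorem}\label{main}
Let $S$ be a finite subset of $B$.
The normal subgroups of $B$ that are invariant under all automorphisms fixing $S$ pointwise satisfy the ACC.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}[\rm (i)]
\item The characteristic subgroups of $B$ satisfy the ACC.
\item Every variety of pointed groups of exponent four is finitely based.
\item Only countably many normal subgroups of $B$ have fewer than $2^{\aleph_0}$ images under the automorphisms of $B$.
\end{enumerate}
\end{corollary}

An \emph{identity} of a group representation over a ring $K$ is an element of the group algebra over $K$ of a free group that acts as zero under every substitution; see~\cite{Vovsi}.
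Theorem~\ref{main} rests on a Noetherian property that also gives the following result.

\begin{theorem}\label{reps}
Let $K$ be a commutative Noetherian ring of characteristic two.
Every variety of representations over $K$, of groups or of pointed groups, that satisfies the identity $(x-1)^3=0$ is finitely based.
\end{theorem}

The theorem of~\cite{Specht4} is the case of Corollary~\ref{cor}(ii) without constants.
By forming semidirect products, it also gives Theorem~\ref{reps} for $K=\kk$ without constants.
We claim no novelty for these two cases, and we do not use them.

Several ideas in the proof come from earlier work.
Group rings modulo a cubic relation were used for exponent four by Gupta and Weston~\cite{GW}.
The connection with the three-dimensional simple Lie algebra of characteristic two, and the use of trace identities in such problems, go back to Razmyslov; see~\cite{Razm,VL}.
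Our leading term arguments follow the method of Higman~\cite{Higman} and Cohen~\cite{Cohen}, and Lemma~\ref{small} uses the ordered surjections of~\cite{PS,SS}.
Controlling torsion through finite presentations follows an idea of Nagpal, Sam and Snowden~\cite{NSS}.

Section~2 fixes notation and treats a class of modules that we call small.
In Section~3, we construct a trace and a scalar product from the relation $(x-1)^3=0$.
Section~4 proves a chain condition for products of scalar products in dimension three.
These results are combined in Section~5 to prove Theorem~\ref{reps}, and Theorem~\ref{main} is deduced in Section~6.
Section~7 lists some remaining questions.

\section{Preliminaries}
In this section, we set up the notation and prove three lemmas of a general nature.

Let $F$ be the free group on a countably infinite set $X$, so that $B=F/F^4$.
We write $\bar g$ for $g^{-1}$, and $u\mapsto u^*$ for the linear extension of inversion to $\kk F$.
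The augmentation is $\varepsilon$, and its kernel is $\Delta$.
Let $F^2$ be the subgroup generated by all squares, let $V=F/F^2$, and let $\fq$ be the kernel of $\kk F\to\kk V$.
A generator is \emph{fresh} if it occurs in none of the elements under discussion.

Put $\mathbb E=\kk[\End F]$.
The module $P_m=(\kk F)^{\otimes m}$ is a cyclic projective $\mathbb E$-module, generated by the tensor product of $m$ distinct generators.

Fix a partition $X=X_0\sqcup Y$, where $X_0$ is finite and $Y=\{y_1,y_2,\ldots\}$.
A subscript $Y$ means that an object is formed from the free group $F_Y$ on $Y$.
We let $E_Y=\End F_Y$ act on $F$ by fixing $X_0$.
Let $\Gamma_Y$ consist of those members of $E_Y$ that move only finitely many generators and induce an automorphism of $V$.
They induce automorphisms of $B$, because finitely generated subgroups of $B$ are finite $2$-groups.

The letter $K$ always denotes a commutative Noetherian $\kk$-algebra.
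An $\kk$-space $M$ with a set of operators is called \emph{Noetherian} if, for every $K$, the invariant $K$-submodules of $K\otimes M$ satisfy the ACC.
This property passes to invariant subspaces, quotients and extensions.

\begin{lemma}\label{leading}
Let $M_0,M_1,\ldots$ be free $K$-modules with finite totally ordered bases, and let $\mathcal W$ be a well-quasi-ordered set of basis elements.
Suppose that for all $b\leq b'$ in $\mathcal W$ we are given a map that sends elements with leading term $\kappa b$ to elements with leading term $\kappa b'$.
Then the families of submodules $N_n\subseteq M_n$ that are closed under these maps and have all leading basis elements in $\mathcal W$ satisfy the ACC.
\end{lemma}
\begin{proof}
Let $I_b(N)$ be the ideal of leading coefficients at $b$.
Given a strictly ascending chain $N^1\subset N^2\subset\cdots$, choose $b_i$ with $I_{b_i}(N^i)\neq I_{b_i}(N^{i+1})$.
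Along an ascending subsequence of the $b_i$, the ideals $I_{b_i}(N^i)$ increase strictly. This is impossible.
\end{proof}

An $\mathbb E$-module is \emph{small} if it is a quotient of a finite direct sum of modules $(\kk F/\fq^d)^{\otimes m}$.

\begin{lemma}\label{small}
Every small module is Noetherian with respect to $\Gamma_Y$.
\end{lemma}
\begin{proof}
The module $\Omega=\Delta/\fq\Delta$ is free over $\kk V$ on the classes $dx$ of $x-1$ for $x\in X$, and $d(gh)=dg+g\,dh$.
It contains $W=F^2/(F^2)^2$ by the Magnus embedding, and $\fq^j/\fq^{j+1}$ is a quotient of $W^{\otimes j}\otimes\kk V$.
It therefore suffices to treat $\Omega^{\otimes a}\otimes(\kk V)^{\otimes b}$.

Order $X$ with $X_0$ first, and let $M_n$ be the part involving only $X_0,y_1,\ldots,y_n$.
A basis element consists of an $a$-tuple of generators, those under the sign $d$, and an element of $V^{a+b}$.
We read the latter as a word that assigns a letter of $\kk^{a+b}$ to each generator.
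Order basis elements lexicographically, first by the tuple and then by the word, and take the least one as leading.

Let $f\colon\{1,\ldots,n'\}\to\{1,\ldots,n\}$ be a surjection for which $\mu(i)=\min f^{-1}(i)$ is increasing.
The substitution $y_i\mapsto\prod_{f(j)=i}y_j$, with factors in increasing order, extends to a member of $\Gamma_Y$.
It sends a basis element to the one obtained by applying $\mu$ to the tuple and composing the word with $f$, plus terms with larger tuples.
Hence it preserves leading terms.

Decorate each position of a word with the places it occupies in the tuple, with its name if it lies in $X_0$, and with a flag if it is the first occurrence of its letter in $Y$.
Write $w\leq w'$ if the decorated word $w$ is a subword of $w'$ and the same letters occur in their $Y$-parts.
This is a well-quasi-order by Higman's lemma~\cite{Higman}.
Given such an embedding $\mu$, put $f(\mu(i))=i$, and send every other position to the flagged position of $w$ with the same letter.
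The resulting substitution takes the leading term $w$ to $w'$, so Lemma~\ref{leading} applies.
\end{proof}

A module is of type $\mathrm{FP}_2$ if it has a projective resolution that is finitely generated in degrees $0$, $1$ and $2$.

\begin{lemma}\label{fp2}
Every quotient $Q$ of a finite direct sum of $\mathbb E$-modules $(\kk V)^{\otimes m}$ is of type $\mathrm{FP}_2$.
\end{lemma}
\begin{proof}
By Miller's theorem~\cite{Miller}, the derived subgroup $F'$ has a presentation whose generators are symbols for the commutators $[u,v]$, with $u,v\in F$, and whose relations are the substitution instances of finitely many fixed relations.
Take the chain complex over $\kk$ of the universal cover of this presentation, and induce it from $F'$ to $F$.
With $F_{\rm ab}=F/F'$, we obtain an exact sequence of $\mathbb E$-modules
\[
C\to P_3\to P_1\to\kk F_{\rm ab}\to0,
\]
where $C$ is a finite direct sum of modules $P_m$.
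As $P_m\otimes P_n=P_{m+n}$, all tensor powers of $\kk F_{\rm ab}$ are of type $\mathrm{FP}_2$.

A module that has a resolution by modules of type $\mathrm{FP}_2$ is itself of type $\mathrm{FP}_2$.
Let $F_{\rm ab}$ act on $\kk F_{\rm ab}$ through squaring.
This module is free, so its bar complex resolves $\kk V$ by tensor powers of $\kk F_{\rm ab}$.
Thus $\kk V$ and its tensor powers are of type $\mathrm{FP}_2$.
By Lemma~\ref{small}, a submodule of a finite sum of such powers is finitely generated, and hence is a quotient of another such sum.
So $Q$ has a resolution by these sums.
\end{proof}

\section{The cubic algebra and its scalars}
Let $R$ be the quotient of $\kk F$ by the ideal generated by the elements $(g-1)^3=1+g+g^2+g^3$, where $g\in F$.
In this section, we show that the elements $u+u^*$ of $R$ behave like vectors in a three-dimensional space with a cross product.

In $R$ we have $g^4=1$. Put
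\[
s_g=(g+1)^2=1+g^2=g+\bar g,\qquad L=\{u+u^*\mid u\in R\}.
\]
The space $L$ is spanned by the $s_g$ and is closed under $[u,v]=uv+vu$.
When $g$ is understood, we write $a=g+1$ and $s=s_g=a^2$, so that $a^*=a+s$.
The defining relation for $gy$, multiplied by $\bar y$, gives
\begin{equation}\label{basic}
gyg=g+\bar y+\bar y\bar g\bar y,\qquad\text{equivalently}\qquad aya=\bar ya^*\bar y+ay+ya+a
\end{equation}
for all $g,y\in F$.

\begin{lemma}\label{identities}
For $g\in F$, $u\in R$ and $\xi,\eta,\zeta\in L$, we have
\begin{align}
&aus=sua,\qquad sus=0,\qquad gu\bar g+\bar gug=[s,u];\label{sandwich}\\
&g\xi g=\bar g\xi+\xi\bar g+\xi,\qquad\text{equivalently}\qquad a\xi a=[s,\xi];\label{gxg}\\
&\xi[\eta,\zeta]+\eta[\zeta,\xi]+\zeta[\xi,\eta]=0.\label{engel}
\end{align}
\end{lemma}
\begin{proof}
Add the second form of \eqref{basic} for $g$, $\bar g$ and $g^2$.
The result is $aya+a^*ya^*+sys=0$, that is, $ays=sya$.
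Then $sys=a(ays)=a(sya)=0$.
The last formula in \eqref{sandwich} follows by expansion.

Now \eqref{basic} for $h^2$ reads $\bar ys_h\bar y=s_hy+ys_h+s_h$, which gives \eqref{gxg}.
For \eqref{engel}, we may assume that $\xi=s_h$ and $\eta=s_{h'}$.
Apply \eqref{gxg} to $\zeta$ with $g=(1+\xi)(1+\eta)$, and use $\xi R\xi=\eta R\eta=0$.
\end{proof}

By \eqref{sandwich}, $\sum_{i=0}^3g^iu\bar g^i=0$.
Hence conjugation extends to a linear action $\rho$ of $R$ on itself, with
\[
\rho(g)u=gu\bar g,\qquad\rho(\xi)u=[\xi,u]\quad(\xi\in L).
\]

\begin{lemma}\label{linear}
Let $x\in X$.
Every $z\in R$ is a sum of elements $p$, $pxq$, $p\bar xq$, $pxy\bar xq$ and $p\bar xyxq$, where $p,q,y\in F$ do not involve $x$.
Consequently, the map $g\mapsto z(g)$ given by substitution for $x$ extends to a linear map $R\to R$.
\end{lemma}
\begin{proof}
If two consecutive occurrences of $x$ in a word have the same sign, then \eqref{basic} reduces the number of occurrences.
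In $xy\bar xy'x$, replace $\bar x$ by $1+x+x^2$ and then apply \eqref{basic}.
This leaves at most two occurrences, and the opposite pattern of signs is treated in the same way.
The linear extension is obtained from $\varepsilon$, $*$ and $\rho$.
\end{proof}

\begin{lemma}\label{nilpotent}
For $x\in X$, the ideal $\fa$ of $R$ generated by $x-1$ satisfies $\fa^6=0$.
\end{lemma}
\begin{proof}
The ideal generated by $s_x$ has square zero, so it is enough to prove that $\fa^3=0$ modulo this ideal.
We may work in finite rank, where $\Delta$ is nilpotent by Sanov's theorem.
Put $a=x+1$ and $k(u)=aua$.
Then $k(y)=k(\bar y)$ by \eqref{gxg}, and multiplying \eqref{basic} by $a$ on the right gives $yk(y)=k(y)$ for $y\in F$.
Take $y=p(1+b)$, where $b=\bar qaq$ and $p,q\in F$. We get
\[
pb\,k(p)=(p+1+pb)\,k(pb)\in\Delta\fa^3.
\]
Thus $aqapa\in\Delta\fa^3$ for all $p,q$, and so $\fa^3=\Delta\fa^3=0$.
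\end{proof}

We now introduce the trace. Define operators on $L$ by
\[
\partial(u)\eta=u^*\eta+\eta u,\qquad t(u)=\rho(u)+\partial(u),\qquad\tau(g)=t(g)+1.
\]
By \eqref{gxg}, $\tau(g)\eta=a\eta s$.
In particular, $t(1)=1$ and $t(u^*)=t(u)$.

\begin{lemma}\label{centroid}
The operator $\tau=\tau(g)$ commutes with every $\partial(w)$, and $(\tau\xi)\eta=\xi(\tau\eta)$ for $\xi,\eta\in L$.
\end{lemma}
\begin{proof}
Put $\theta(u)=aus=sua$.
For $\zeta=\eta aw+w^*a^*\eta\in L$, Lemma~\ref{identities} gives
\begin{align*}
a\zeta a&=\theta(\eta w)+\eta\theta(w)+\theta(w^*)\eta+\theta(w^*\eta),\\
[s,\zeta]&=\theta(\eta)w+\eta\theta(w)+\theta(w^*)\eta+w^*\theta(\eta).
\end{align*}
These are equal by \eqref{gxg}, which proves the first claim. For the second,
\[
a\xi s\eta=a\xi(\eta s+a\eta a)=\theta(\xi\eta)+[s,\xi]\eta a=\xi\theta(\eta).\qedhere
\]
\end{proof}

Put $\Lambda=[L,L]$ and $\Lambda'=[\Lambda,\Lambda]$.
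Since $\partial(\xi)=\rho(\xi)$ for $\xi\in L$, we have $t(u)[\xi,\eta]=[t(u)\xi,\eta]=[\xi,t(u)\eta]$.
The $t(u)$ therefore preserve $\Lambda$ and generate a commutative algebra $\Sigma$ of operators on it.
We call its elements \emph{scalars}.
Scalars commute with $\rho(u)=t(u)+\partial(u)$ on $\Lambda$.
As $\rho(g)t(u)\rho(\bar g)=t(gu\bar g)$, it follows that $t(uv)=t(vu)$ in $\Sigma$.

For $\xi\in L$, $\omega\in\Lambda$ and $u\in R$, Lemma~\ref{centroid} and the formula $g\omega=(\rho(g)\omega)g$ yield
\begin{equation}\label{move}
(\tau\xi)u\omega=\xi u(\tau\omega),\qquad\omega u(\tau\xi)=(\tau\omega)u\xi.
\end{equation}
Hence $\rho(\tau\xi)=\tau\rho(\xi)$ and $t(u(\tau\xi))=\tau t(u\xi)$ on $\Lambda$.

For $\xi=u+u^*$ and $\eta=v+v^*$, define
\[
(\xi\cdot\eta)=t(u\eta)=t(v\xi)\in\Sigma,\qquad|\xi\eta\zeta|=(\xi\cdot[\eta,\zeta]).
\]
The two expressions for $(\xi\cdot\eta)$ show that it is well defined and symmetric.
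It is $\Sigma$-bilinear on $\Lambda$, and $\rho(u^*)$ is adjoint to $\rho(u)$.
In particular, $|\xi\eta\zeta|$ is symmetric.
The elements $(\xi\cdot\eta)$ with $\xi,\eta\in L$ span an ideal $\fp$ of $\Sigma$.
The elements $|\xi\eta\zeta|$ with $\xi,\eta,\zeta\in\Lambda$ span an ideal $\fb$.
For a triple $\xi_1,\xi_2,\xi_3$, let $\xi_i'$ be the Lie bracket of the two members other than $\xi_i$.

\begin{lemma}\label{vectors}
Let $\xi\in L$ and $u\in R$, and let all other Greek letters denote elements of $\Lambda$. Then
\begin{align}
[\xi,[\eta,\zeta]]&=(\xi\cdot\zeta)\eta+(\xi\cdot\eta)\zeta,\label{cross}\\
|\xi_1\xi_2\xi_3|\,\omega&=\textstyle\sum_i(\xi_i\cdot\omega)\xi_i',\label{cramer}\\
t(\xi\eta u)&=(\xi\cdot\rho(u)\eta)+(\xi\cdot\eta)t(u),\label{rankone}\\
|\xi_1\xi_2\xi_3|\,t(u)&=\textstyle\sum_i(\xi_i\cdot\rho(u)\xi_i'),\label{trace}\\
\det\bigl((\alpha_i\cdot\beta_j)\bigr)_{i,j=1}^4&=0.\label{gram}
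\end{align}
\end{lemma}
\begin{proof}
Write $\xi=v+v^*$.
For arbitrary $\eta,\zeta\in L$, the definition of $t$ and \eqref{engel} give
\begin{equation}\label{crossL}
t(v\zeta)\eta+t(v\eta)\zeta=\zeta\xi\eta+\eta\xi\zeta=[\xi,[\eta,\zeta]].
\end{equation}
This proves \eqref{cross}.
Applying \eqref{cross} to the outer and to the inner part of $[\xi_1,[\omega,[\xi_2,\xi_3]]]$ gives \eqref{cramer}.

Next, $\rho(u)\eta=t(u)\eta+u^*\eta+\eta u$, so
\[
(\xi\cdot\rho(u)\eta)=t(u)(\xi\cdot\eta)+t(vu^*\eta)+t(v\eta u)=t(u)(\xi\cdot\eta)+t(\eta u\xi).
\]
This is \eqref{rankone}.
Since $\sum_i\xi_i\xi_i'=0$ by \eqref{engel}, it implies \eqref{trace}.

By \eqref{cross}, a $2\times2$ Gram determinant equals $([\alpha_1,\alpha_2]\cdot[\beta_1,\beta_2])$.
By \eqref{cramer}, a $3\times3$ one equals $|\alpha_1\alpha_2\alpha_3|\,|\beta_1\beta_2\beta_3|$.
Expanding $[[\beta_1,\beta_2],[\beta_3,\beta_4]]$ by \eqref{cross} in two ways gives
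\[
|\beta_2\beta_3\beta_4|\beta_1+|\beta_1\beta_3\beta_4|\beta_2+|\beta_1\beta_2\beta_4|\beta_3+|\beta_1\beta_2\beta_3|\beta_4=0.
\]
Now \eqref{gram} follows by expansion along the last row.
\end{proof}

The next lemma realizes the scalars in $\fb$ by elements of $R$.

\begin{lemma}\label{central}
Let $\xi\in L$ and $\eta,\zeta\in\Lambda$, and put
\[
c=c(\xi,\eta,\zeta)=\xi\eta\zeta+[\xi,\zeta]\eta+(\xi\cdot\eta)\zeta,\qquad\sigma=|\xi\eta\zeta|.
\]
Then $\rho(c)=\sigma$ on $\Lambda$, and $p(\sigma\omega)q=c\,p\omega q$ for all $\omega\in\Lambda'$ and $p,q\in R$.
\end{lemma}
\begin{proof}
For $\omega\in\Lambda$, the three summands of $\rho(c)\omega$ are, by \eqref{cross},
\[
|\xi\zeta\omega|\eta+(\xi\cdot\eta)[\zeta,\omega],\qquad|\xi\zeta\omega|\eta+\sigma\omega,\qquad(\xi\cdot\eta)[\zeta,\omega].
\]
So $\rho(c)=\sigma$.
Also $t(c)=\sigma$ by \eqref{rankone}, and $c^*=c$ by \eqref{engel}.
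Thus $\partial(c)=0$ on $\Lambda$, which means that $c$ commutes with $\Lambda$.
For $\alpha,\beta\in\Lambda$ we have $t(c\alpha)=((c+c^*)\cdot\alpha)=0$, and therefore
\[
c[\alpha,\beta]=\partial(c\alpha)\beta=\rho(c\alpha)\beta=\sigma[\alpha,\beta].
\]
Finally, $p(\sigma\omega)=(\sigma\rho(p)\omega)p=c\,p\omega$ for $p\in F$ and $\omega\in\Lambda'$.
\end{proof}

If $U$ is a $\rho$-invariant subspace of $L$, then $UR=RU$ is an ideal.
For example, $LR$ is the image of $\fq$, which we again denote by $\fq$.
Call $U$ \emph{large} if $UR$ contains a power of $\fq$.

\begin{lemma}\label{large}
The ideal $R\Lambda$ is contained in the span of $F^2$.
The subspaces $\Lambda$ and $\fb^k\Lambda'$, for all $k$, are large.
\end{lemma}
\begin{proof}
The span of $F^2$ is a subalgebra containing $L$.
It contains $[R,L]$, because $[\bar g,\xi]=(\rho(g)\xi)g^2+\xi$ by \eqref{gxg}.
Hence it contains $u[\eta,\xi]=[u\eta,\xi]+[u,\xi]\eta$.

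To see that $\Lambda$ is large, we work modulo $R\Lambda$.
There the elements of $L$ commute, and $a\zeta a=0$ for all $g\in F$ and $\zeta\in L$.
Let $\eta$ and $\zeta$ be of the form $s_h$, and put $\pi=\zeta\eta$.
Replacing $g$ by $(1+\eta)g$ in $a\zeta a=0$ gives $g\pi g=\pi$.
Thus $\pi u=u^*\pi$ for all $u\in R$.
Now add the instances of \eqref{basic} with $y=(1+\zeta)(1+\eta)$, $1+\zeta$, $1+\eta$ and $1$. This gives
\[
\zeta\bar g\eta+\eta\bar g\zeta=\zeta\eta s_g.
\]
After multiplication on the left by $\xi\in L$, both terms on the left become $g\xi\zeta\eta$.
Hence $\xi\zeta\eta s_g=0$, and $\fq^4\subseteq R\Lambda$.

We return to $R$.
Let $U\subseteq\Lambda$ be large and $\Sigma$-invariant.
By \eqref{engel}, $\Lambda U\subseteq[L,U]R$, so $[L,U]$ is large.
In particular, the span of all $\tau(g)L$ is large, since it contains $[L,\Lambda]$ by \eqref{crossL}.
Let $\Sigma_+$ be the ideal generated by the $\tau(g)$.
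Then \eqref{move} shows that $\Sigma_+U$ is large.

Since $\tau(g)\xi=a\xi s$, we have $\Sigma_+^d[L,U]\subseteq\rho(\fq^d)U$.
For large $d$ this lies in $\rho(UR)U=[U,U]$, so $[U,U]$ is large.
Therefore $\Lambda'$ and $[\Lambda',\Lambda']$ are large.
By \eqref{cross}, $[\Lambda',\Lambda']\subseteq\fb\Lambda$.
Finally, \eqref{move} shows that a product of $k$ elements of $\fb\Lambda$ and one element of $\Lambda'$ lies in $R(\fb^k\Lambda')$.
\end{proof}

\section{A chain condition for products of scalar products}
This section is independent of the preceding one.
We first construct a well-quasi-order on words and then apply it to leading monomials.

Give the symbols $e,h,f$ the \emph{slopes} $1,0,-1$, and extend slopes additively.
Our \emph{letters} are the nine ordered pairs of these symbols, and $\lambda$ denotes the letter $fe$.
A word is \emph{balanced} if it has slope $0$ and every prefix of its string of symbols has nonnegative slope.
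Equivalently, it is a path from level $0$ to level $0$ that never goes below $0$ and never uses $\lambda$ at level $0$.

Write $w\preceq w'$ if $w'$ arises from $w$ by a sequence of moves of two kinds: shuffling with a balanced word, and replacing $\lambda$ by $\lambda\lambda$.
This order is compatible with concatenation.

\begin{lemma}\label{wqo}
For every $r\geq0$, the relation $\preceq$ is a well-quasi-order on the set of words that lead from level $r$ to level $0$ without going below $0$.
\end{lemma}
\begin{proof}
For $i,j\in\{0,1\}$, let $\sM_{ij}$ be the set of words that lead from level $i$ to level $j$ without going below $0$.
We use four further sets:
\begin{itemize}
\item $\sA$, the balanced words;
\item $\sL$, the words of $\sM_{00}$ that begin and end with $\lambda$;
\item $\sP$, the words of slope $-1$ whose proper nonempty prefixes have slope at least $1$;
\item $\sQ$, the words of slope $1$ whose proper nonempty prefixes have slope at least $2$.
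\end{itemize}
Let $u_i$ and $d_i$ stand for arbitrary letters of slopes $i$ and $-i$, and let $o$ stand for a letter of slope $0$ other than $\lambda$.
Cutting paths at first and last visits gives
\begin{align*}
\sM_{00}&=\sA\cup\sA\sL\sA,&\sA&=\{\text{empty word}\}\cup o\sA\cup\textstyle\bigcup_{i,j}u_{i+1}\sM_{ij}d_{j+1}\sA,\\
\sM_{10}&=\sM_{00}\sP\sM_{00},&\sL&=\{\lambda\}\cup\lambda\sA\sL,\\
\sM_{01}&=\sM_{00}\sQ\sM_{00},&\sP&=\{d_1\}\cup\textstyle\bigcup_iu_{i+1}\sM_{i0}d_2,\\
\sM_{11}&=\sM_{00}\cup\sM_{00}\sP\sM_{01},&\sQ&=\{u_1\}\cup\textstyle\bigcup_ju_2\sM_{0j}d_{j+1}.
\end{align*}
Eliminating the $\sM_{ij}$, we obtain a context-free grammar with nonterminals $\sA,\sL,\sP,\sQ$.

We claim that if a nonterminal $\mathsf X$ derives $p\mathsf Xq$ for words $p,q$, then $w\preceq pwq$ for every $w\in\mathsf X$.
For $\mathsf X=\sA,\sP,\sQ$ we have $pq\in\sA$, $pd_1q\in\sP$ and $pu_1q\in\sQ$, respectively.
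In each case $pq$ is balanced, and the claim follows.

Let $\mathsf X=\sL$.
For $w\in\sL$ and $v\in\sA$ we have $w\preceq\lambda w\preceq\lambda vw$; in particular, $\lambda\preceq w$.
This handles derivation steps that continue in the last factor of $\lambda\sA\sL$.
If the derivation continues in the factor $\sA$, we must consider $\lambda p'wq'w'$ with $w'\in\sL$ and $p'\lambda q'\in\sA$.
Then $p'q'$ is balanced, and
\[
w\preceq\lambda w\lambda\preceq\lambda p'wq'\lambda\preceq\lambda p'wq'w'.
\]
This proves the claim.

Label the nodes of derivation trees by productions.
By the claim and induction, if one tree embeds homeomorphically in another with the same root nonterminal, preserving labels and order, then their words are related by $\preceq$.
Kruskal's theorem~\cite{Kruskal} now shows that $\preceq$ is a well-quasi-order on each of the four languages; compare~\cite{DV}.
A word as in the statement is a product of at most $2r+1$ factors, each of which is a letter or lies in $\sM_{00}\cup\sP$.
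The lemma follows.
\end{proof}

Let $S$ be a finite set of even size, whose elements we call \emph{legs}.
For each leg $i$, take commuting indeterminates $e_i,h_i,f_i$ over $\kk$, and put
\[
\langle i,j\rangle=e_if_j+f_ie_j,\qquad(i,j)=h_ih_j+\langle i,j\rangle.
\]
Let $G(S)$ be the span of the products $\prod(i,j)$ over the perfect matchings of $S$.
A \emph{determinant relation} is the sum of the $24$ matchings that join four given legs to four other given legs and agree with a given matching on the remaining legs.

\begin{lemma}\label{sft}
The linear relations among the matchings in $G(S)$ are spanned by the determinant relations.
\end{lemma}
\begin{proof}
Over any field, the $4\times4$ minors of a generic symmetric matrix generate a prime ideal~\cite{Kutz}.
Over the algebraic closure of $\kk$, a symmetric form that is not alternating can be diagonalized.
Hence the Gram matrices of the form $(\,,\,)$ are dense in the variety of symmetric matrices of rank at most three.
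So the minors generate all relations among the $(i,j)$.
It remains to take the component of degree one in every leg.
\end{proof}

Fix a finite set $Z$ of legs of even size, and put $G_n=G(Z\cup\{1',1'',\ldots,n',n''\})$.
We consider two kinds of operations.
\begin{enumerate}[\rm (O1)]
\item Relabel along an increasing injection $\{1,\ldots,n\}\to\{1,\ldots,m\}$, and multiply by an element of $G(S)$, where $S$ is the set of new legs.
\item Choose $i\leq n$. Replace $j$ by $j+1$ for all $j>i$, replace $i''$ by $(i+1)''$, and multiply by $(i'',(i+1)')$.
\end{enumerate}

\begin{proposition}\label{gramnoeth}
The families of $K$-submodules $N_n\subseteq K\otimes G_n$ that are closed under {\rm(O1)} and {\rm(O2)} satisfy the ACC.
\end{proposition}
\begin{proof}
Let $H(S)$ be the span of the products of factors $\langle i,j\rangle$ and $h_i$ that use every leg once.
It contains $G(S)$.
Since $\langle i,j\rangle=(i,j)+h_ih_j$ and
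\[
h_1h_2h_3h_4=(1,2)(3,4)+(1,3)(2,4)+(1,4)(2,3)+\sum_{i<j}(i,j)\prod_{k\neq i,j}h_k,
\]
the space $H(S)$ is spanned by products of factors $(i,j)$ and at most one factor $h_ih_j$.

Define derivations $\nabla_1$ and $\nabla_2$ by
\[
\nabla_1\colon f_i\mapsto h_i\mapsto e_i\mapsto0,\qquad\nabla_2\colon e_i\mapsto h_i\mapsto f_i\mapsto0.
\]
Both annihilate every $(i,j)$.
Hence $\varpi=1+\nabla_1\nabla_2$ commutes with multiplication by $(i,j)$.
Moreover, $\varpi(1)=1$ and $\varpi(h_ih_j)=(i,j)$, so $\varpi$ is a projection of $H(S)$ onto $G(S)$.

Given a family $N$, let $N^H$ be spanned by the results of applying (O1) to $N$ with $H(S)$ in place of $G(S)$.
It is closed under this extended operation and under (O2), and $\varpi(N^H)=N$.
It therefore suffices to prove the ACC for the families $N^H$.

Order the legs as $Z,1',1'',2',\ldots$, and order monomials lexicographically with $e>h>f$.
By the Pl\"ucker relation, $H(S)$ is spanned by the products in which the pairs $\langle i,j\rangle$ do not cross.
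Their leading monomials are distinct and are exactly the balanced strings.
Thus the leading monomial of an element of $N^H_n$ consists of one of finitely many strings on $Z$, followed by a word as in Lemma~\ref{wqo}.
On leading monomials, the extended operation (O1) performs any shuffle with a balanced word.
The operation (O2), applied at a letter $\lambda$, replaces it by $\lambda\lambda$.
Lemmas~\ref{wqo} and~\ref{leading} complete the proof.
\end{proof}

\section{The cubic algebra is Noetherian}
We now combine the two preceding sections.
We first study the algebra of operators induced by $R$ and its scalars, and then show that the kernel of the action is small.

Let $\bar\Lambda$ be the quotient of $\Lambda$ by the elements annihilated by some power of $\fb$.
Let $A\subseteq\End\bar\Lambda$ be the image of $\rho$, let $J$ be the kernel of $R\to A$, and put $A^\sharp=\Sigma A$.
Let $\mathcal S$ be the polynomial algebra over $\kk$ in symbols $\langle w\rangle$, where $w\in F$.
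Put $T=\mathcal S\otimes\kk F$, and let $I$ be the kernel of the surjection
\[
T\to A^\sharp,\qquad\langle w_1\rangle\cdots\langle w_r\rangle w\mapsto t(w_1)\cdots t(w_r)\rho(w).
\]

The space $\Lambda$ is spanned by the substitution instances of $[s_x,s_y]$.
Hence annihilation by $\fb^k$ can be tested on a single element of $\fb^k$ written in fresh generators.
It follows that no nonzero element of $\bar\Lambda$ is annihilated by $\fb$.
It also follows that for each $z\in I$ there is a $k$ such that $\fb^k\varphi(z)\Lambda=0$ for all $\varphi\in\End F$.
In particular, $I$ and $J$ are $\mathbb E$-submodules.

By \eqref{cramer}, an operator $u\in A^\sharp$ is determined by the action on $\bar\Lambda$ of the scalars $(\alpha\cdot u\beta)$.
Together with adjointness and \eqref{trace}, this shows that $*$ and $t$ induce $\Sigma$-linear operations on $A^\sharp$.
We omit $\rho$ when calculating in $A^\sharp$.

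For $\alpha,\beta\in\Lambda$, put $r(\alpha,\beta)=\beta\alpha+(\alpha\cdot\beta)\in A^\sharp$.
By Lemma~\ref{vectors},
\[
r(\alpha,\beta)\omega=(\beta\cdot\omega)\alpha,\qquad t(r(\alpha,\beta))=(\alpha\cdot\beta),\qquad|\xi_1\xi_2\xi_3|\,u=\sum_ir(u\xi_i',\xi_i).
\]
Therefore a $\Sigma$-multilinear identity holds in $A^\sharp$ as soon as it holds for the operators $r(\alpha,\beta)$.

\begin{lemma}\label{fusion}
For $g\in F$ and $u\in A^\sharp$,
\[
gug=\bar gu+u\bar g+u+t(u)s+[s,u+u^*]+\tau(g)(u+u^*)+t(g(u+u^*)).
\]
In particular, the operators in $\fp$ belong to $A$.
\end{lemma}
\begin{proof}
The formula holds for $u=1$, so it suffices to take $u=\zeta\eta$ with $\zeta,\eta\in\Lambda$.
In $\tau(g)\zeta=a\zeta s$, replace $g$ by $(1+\eta)g$, where at first $\eta=s_h$.
Subtracting the original equation gives
\[
(s\cdot\eta)\zeta=\eta g\zeta s+a\zeta\eta g+a\zeta\bar g\eta,
\]
which extends to all $\eta\in L$ by linearity.
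With $\tau=\tau(g)$, we have $g\zeta s=\tau\zeta+\zeta s$ and $a\zeta\bar g=\tau\zeta+\zeta+\bar g\zeta+\zeta s$. Hence
\[
gug=\bar gu+u\bar g+u+[s,[\eta,\zeta]]+\tau[\eta,\zeta]+c(s,\eta,\zeta).
\]
Here $t(u)=0$ and $u+u^*=[\eta,\zeta]$.
By Lemma~\ref{central}, the last term acts as $t(g[\eta,\zeta])$.
This proves the formula.
For $u=y\in F$, it expresses $(s_g\cdot s_y)$ as an element of $A$.
\end{proof}

Give each of the symbols $u_1,\ldots,u_n$ two legs, as for the two indices of a matrix, and add two \emph{free} legs.
A perfect matching of these legs describes a \emph{trace monomial}: a word in the $u_i$ and $u_i^*$, multiplied by traces of such words, with every symbol used once.
The word is read along the path between the free legs, and the traces along the cycles.
Substitute $r(\alpha_i,\beta_i)$ for $u_i$, and form $(\alpha\cdot z\beta)$ for the resulting operator $z$.
The outcome is the product of scalar products prescribed by the matching.
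By \eqref{gram}, all determinant relations hold in $A^\sharp$.

Lemma~\ref{fusion} with $u=r(\beta,\gamma)$ expresses $(\alpha\cdot g\beta)(\gamma\cdot g\delta)$ as a sum of products that involve $g$ at most once.
It therefore rewrites any trace monomial in which two symbols equal $g$ as a sum of monomials in which $g$ occurs at most once and every other symbol still occurs once.
(Insert the identity operator wherever two legs of these occurrences are joined.)
We call the resulting equations \emph{fusion relations}.

Let $I_0\subseteq I$ be the $\mathcal S$-submodule generated by the determinant and fusion relations, with elements of $F$ substituted for the symbols, together with the relations
\[
\langle1\rangle w=w,\qquad\langle gh\rangle w=\langle hg\rangle w,\qquad\langle\bar g\rangle w=\langle g\rangle w.
\]
In a determinant or fusion relation, we can merge symbols joined by an edge that is common to all terms, and factor out the common traces.
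This leaves boundedly many symbols.
So $I_0$ is finitely generated under $\mathcal S$ and $\End F$ together.

\begin{proposition}\label{tracenoeth}
The spaces $T/I_0$ and $A^\sharp$ are Noetherian with respect to $E_Y$ and multiplication by $\mathcal S_Y$.
\end{proposition}
\begin{proof}
By the fusion relations, $T/I_0$ is spanned by monomials in which each generator occurs at most once.
For a finite set $S\subseteq X$, let $T_S$ be the span of the trace monomials in the elements $x-1$ with $x\in S$.
Then $T/I_0=\bigoplus_ST_S$.
The sum is direct because the substitution $x\mapsto1$ annihilates $T_S$ if $x\in S$ and fixes it otherwise.

It suffices to treat $\bigoplus_{S\subseteq Y}T_{X_1\cup S}$ for each $X_1\subseteq X_0$.
An invariant submodule is determined by its intersections with the components for $S=\{y_1,\ldots,y_n\}$.
By Lemma~\ref{sft}, such a component is a quotient of $G_n$, where $Z$ consists of the free legs and the legs of $X_1$.
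The operation (O1) is relabelling followed by multiplication by traces.
The operation (O2) replaces $y-1$ by
\[
(y-1)(y'-1)=(yy'-1)+(y-1)+(y'-1),
\]
so it is a sum of three substitutions.
Now apply Proposition~\ref{gramnoeth}.
\end{proof}

\begin{proposition}\label{fingen}
The $\mathbb E$-module $J$ is finitely generated.
\end{proposition}
\begin{proof}
We first show that $A^\sharp$ is finitely presented over $\mathbb E$.
By Proposition~\ref{tracenoeth} with $X_0=\varnothing$, the module $I$ is finitely generated under $\mathcal S$ and $\End F$.
Let $\chi$ be the determinant relation that joins the first legs of four symbols to their second legs.
It expresses a product of four traces through products of at most three.
Hence $P=P_1\oplus\cdots\oplus P_4$ maps onto $A^\sharp$, where $P_{j+1}$ gives the monomials with $j$ traces.

For $v\in F$, let $m(v)$ be the operator on $P$ that prefixes $\langle v\rangle$ and applies $\chi$ if four traces result.
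Let $Z_0$ be the $\mathbb E$-submodule of $P$ generated by
\begin{itemize}
\item the images of the commutators $[m(v_1),m(v_2)]$;
\item the images of the operators obtained from $\chi$ by replacing each $\langle w\rangle$ by $m(w)$;
\item the finitely many generators of $I$, after the same replacement.
\end{itemize}
Then $Z_0$ is finitely generated, and so is $Z_1=\sum_{j\leq3}m(F)^jZ_0$.
The generators of the second kind ensure that $Z_1$ is invariant under every $m(v)$.
Thus $P/Z_1$ is an $\mathcal S$-module, generated by $P_1$, in which $I$ vanishes.
It follows that $P/Z_1\cong A^\sharp$.

We have $\fp A\subseteq A$ by Lemma~\ref{fusion}, and $\Sigma\rho(\fq)\subseteq A$ because $\tau\rho(\xi)=\rho(\tau\xi)$.
Moreover, $t(gh^2)=t(g)+(s_g\cdot s_h)$.
So the class of $t(w_1)\cdots t(w_j)w$ modulo $A$ depends only on the images of $w_1,\ldots,w_j,w$ in $V$.
By Lemma~\ref{fp2}, $A^\sharp/A$ is of type $\mathrm{FP}_2$.
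The kernel of a surjection from a finitely presented module onto a module of type $\mathrm{FP}_2$ is finitely presented.
Hence $A$ is finitely presented.
Since $R$ is a cyclic $\mathbb E$-module, $J$ is finitely generated.
\end{proof}

\begin{proposition}\label{Jsmall}
The $\mathbb E$-module $J$ is small.
\end{proposition}
\begin{proof}
By Proposition~\ref{fingen} and \eqref{trace}, there is a $k$ such that $\rho(J)$ and $t(J)$ annihilate $\fb^k\Lambda$.
Thus $z^*\omega=\omega z$ for $z\in J$ and $\omega\in\fb^k\Lambda$.
Replacing $z$ by $zv$ gives $v^*\omega z=\omega zv$.
Computing $\omega zvv'$ in two ways, we obtain $[R,R]\omega z=0$.
Both $\Lambda$ and $\fb^k\Lambda$ are large by Lemma~\ref{large}, so $\fq^nJ=0$ for some $n$.

Choose $d$ with $\fq^d\subseteq(\fb^n\Lambda')R$.
Let $z\in J$, and regard it as a linear function of one generator, as in Lemma~\ref{linear}.
All its values lie in $J$.
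Let $\omega\in\Lambda'$ and $v\in R$, and let $\sigma$ be a product of $n$ scalars $|\xi\eta\zeta|\in\fb$.
Since $\rho(\sigma\omega)u=[\sigma\omega,u]$, Lemma~\ref{linear} writes $z((\sigma\omega)v)$ as a sum of terms $p(\sigma\omega)q$, where $p$ and $q$ do not depend on $\sigma$.
By Lemma~\ref{central},
\[
z((\sigma\omega)v)=c_1\cdots c_n\,z(\omega v)\in\fq^nJ=0.
\]
So $z(\fq^d)=0$.
Therefore every homomorphism $P_m\to J$ factors through $(\kk F/\fq^d)^{\otimes m}$, and finitely many of their images generate $J$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{Rnoeth}
The algebra $R$ is Noetherian with respect to $\Gamma_Y$ and right multiplication by $R_Y$.
\end{theorem}
\begin{proof}
By Proposition~\ref{Jsmall} and Lemma~\ref{small}, it suffices to treat $A$.
Let $N_1\subseteq N_2\subseteq\cdots$ be invariant submodules of $K\otimes A$.
Let $\widetilde N\subseteq K\otimes A^\sharp$ be the closure of their union under $E_Y$ and $\Sigma_Y$.
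By Proposition~\ref{tracenoeth}, it is generated under these operators by finitely many elements $z$ of some $N_k$.
Suppose that they involve only $X_0$ and $y_1,\ldots,y_m$, where $m\geq1$.

Write each $z$ so that every generator occurs at most once in each monomial.
Then $z(u_1,\ldots,u_m)$ is a multilinear function of $u_j\in R_Y$, and it is $\Sigma_Y$-linear in $\rho(u_j)$ when $\varepsilon(u_j)=0$.

Let $\sigma\in\fb_Y$ and $g\in F_Y$.
By Lemma~\ref{central}, $\sigma=\rho(c)$ for some $c\in R_Y\Lambda_Y$.
In the $j$th argument we have
\[
\sigma z(\ldots,g,\ldots)=\sigma z(\ldots,y_j,\ldots)+z(\ldots,c(g+y_j),\ldots).
\]
By Lemma~\ref{large}, $c(g+y_j)$ is a sum of elements of $F_Y^2y_j$.
Apply this to each argument in turn.
For $\sigma_j\in\fb_Y$, we find that $\sigma_1\cdots\sigma_mz(g_1,\ldots,g_m)$ is a sum of terms
\[
z(h_1y_1,\ldots,h_my_m)\,v,\qquad h_j\in F_Y^2,\quad v\in R_Y.
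\]
The substitution $y_j\mapsto h_jy_j$ belongs to $\Gamma_Y$.
Hence $\fb_Y^m\widetilde N\subseteq N_k$.

The module $\widetilde N$ is spanned over $K$ by the elements $t(w_1)\cdots t(w_l)z(g_1,\ldots,g_m)$ with $l\leq3$ and all arguments in $F_Y$.
Choose $d$ with $\fq_Y^d\subseteq(\fb_Y^m\Lambda_Y')R_Y$.
The multilinear extension of such an expression takes values in $\fb_Y^m\widetilde N$ whenever one argument lies in $\fq_Y^d$.
So $\widetilde N/\fb_Y^m\widetilde N$ is a quotient of $K\otimes M$ for a small module $M$ formed from $F_Y$.
By Lemma~\ref{small}, the chain stabilizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reps}]
Let $X_0$ be the set of constants.
The varieties in question correspond to the ideals of $K\otimes R$ that are invariant under all endomorphisms of $F$ fixing $X_0$.
These ideals satisfy the ACC by Theorem~\ref{Rnoeth}.
\end{proof}

\section{Invariant normal subgroups of $B$}
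In this section, we pass from the algebra $R$ to the group $B$.
If $M$ is an elementary abelian normal section of $B$, then $(mg)^4=1$ for $m\in M$ shows that $1+g+g^2+g^3$ annihilates $M$.
Thus $M$ is an $R$-module.
Square brackets now denote group commutators.

For a group $N$, let $D_i(N)$ be its dimension subgroups over $\kk$, and let $\gamma_i(N)$ be its lower central series.
We use the standard facts that $[D_i,D_j]\subseteq D_{i+j}$ and $D_i^2\subseteq D_{2i}$, and that $D_i=\gamma_i\,\gamma_{\lceil i/2\rceil}^2$ in exponent four; see~\cite[Chapters 11 and 12]{DDMS}.

\begin{proposition}\label{closure}
Let $N$ be the normal closure in $B$ of a generator $x\in X_0$.
The $\Gamma_Y$-invariant normal subgroups of $B$ contained in $N$ satisfy the ACC.
\end{proposition}
\begin{proof}
Write $D_i=D_i(N)$ and $\gamma_i=\gamma_i(N)$.
It is known that $N$ is nilpotent (see~\cite{VL}); here is a short argument.
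Lemma~\ref{nilpotent}, applied to the $R$-module $D_7/D_{14}$, gives $\gamma_{13}\subseteq D_{14}$.
Hence $\gamma_j\subseteq D_{j+1}$ for $j\geq13$, and $D_i=D_{i+1}$ for $i\geq25$.
The same calculation applies in each finite rank, where the group is a finite $2$-group.
So $D_{25}=1$.

Put $L_k=\gamma_kD_{k+1}/D_{k+1}$.
The group $D_k/\gamma_kD_{k+1}$ is trivial for odd $k$.
For even $k$, it is a homomorphic image of $L_{k/2}$ under squaring.
It therefore suffices to prove the ACC in each $L_k$.

Let $\widehat F$ be free on $(X\setminus\{x\})\cup\{x_1,\ldots,x_k\}$.
Let $\psi\colon\widehat F\to B$ send every $x_i$ to $x$ and fix the other generators.
Let $N_i$ be the normal closure of $x_i$, and let $\fa_i$ be the ideal generated by $x_i-1$.
Put $C=[N_1,N_2,\ldots,N_k]$, so that $\psi(C)=\gamma_k$.

Let $F_0$ be the free group on all generators of $\widehat F$ except $x_1$, and let $R_0$ be its cubic algebra.
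The group $N_1/N_1^2$ is a free right $\kk F_0$-module on $x_1$.
This gives a homomorphism $\nu\colon C\to R_0$.
We claim that $\psi(\ker\nu)\subseteq D_{k+1}$.

Let $w\in\ker\nu$.
For $n\in N_1$ and $g\in F_0$, the element $g^{-4}(gn)^4$ is congruent to $n^{1+g+g^2+g^3}$ modulo $N_1^2$.
Hence $w$ is congruent modulo $N_1^2$ to some $v\in\widehat F^4\cap N_1$.
For $i=2,\ldots,k$ in turn, replace $v$ by $v\,\delta_i(v)^{-1}$, where $\delta_i$ sends $x_i$ to $1$.
Since $\delta_i(w)=1$, the congruence is preserved, and we obtain
\[
wv^{-1}\in N_1^2\cap N_2\cap\cdots\cap N_k.
\]
Thus $wv^{-1}-1\in\fa_1^2\cap\fa_2\cap\cdots\cap\fa_k$ in $\kk\widehat F$.

Put $\fa=\sum_i\fa_i$.
Modulo $\fa^{k+1}$, the algebra $\kk\widehat F$ has a basis of monomials
\[
g_0(x_{i_1}-1)g_1\cdots(x_{i_l}-1)g_l,\qquad l\leq k,
\]
where the $g_j$ involve none of the $x_i$.
A monomial occurring in $wv^{-1}-1$ would have to involve $x_1$ twice and each other $x_i$ once, which is impossible.
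So $wv^{-1}\in D_{k+1}(N_1\cdots N_k)$.
As $\psi(v)=1$, the claim follows.

Thus $L_k$ is a quotient of $\nu(C)\subseteq R_0$.
This is compatible with $\Gamma_Y$, and conjugation by $F_Y$ corresponds to right multiplication.
Since $F_0$ has only finitely many generators outside $Y$, Theorem~\ref{Rnoeth} applies.
\end{proof}

\begin{proposition}\label{endo}
The $E_Y$-invariant normal subgroups of $B$ satisfy the ACC.
\end{proposition}
\begin{proof}
Let $W$ be such a subgroup, and let $\delta_y$ send $y\in Y$ to $1$.
For $w\in W$, the element $w\,\delta_y(w)^{-1}$ lies in $W$ and in the normal closure of $y$, while $\delta_y(w)\in W$ does not involve $y$.
By induction and symmetry, $W$ is determined by its intersections with the finite group generated by $X_0$ and with the normal closure of $y_1$.
Apply Proposition~\ref{closure} after moving $y_1$ from $Y$ to $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
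Choose $X_0$ so that it generates a subgroup containing $S$.
It suffices to show that every chain $W_1\subseteq W_2\subseteq\cdots$ of $\Gamma_Y$-invariant normal subgroups stabilizes.
Let $\widetilde W$ be the $E_Y$-invariant normal subgroup generated by their union.
By Proposition~\ref{endo}, it is generated as such by finitely many elements $z$ of some $W_k$.
Suppose that they involve only $X_0$ and $y_1,\ldots,y_m$.

Let $\delta$ send $y_1,\ldots,y_m$ to $1$, and put $Y'=Y\setminus\{y_1,\ldots,y_m\}$.
Then $\delta(\widetilde W)$ is the normal closure in $\delta(B)$ of the elements
\[
z(g_1,\ldots,g_m)=\delta\bigl(z(g_1y_1,\ldots,g_my_m)\bigr),\qquad g_j\in F_{Y'}.
\]
The substitution $y_j\mapsto g_jy_j$ belongs to $\Gamma_Y$, so these elements lie in $\delta(W_k)$.
Hence $\delta(W_i)=\delta(\widetilde W)$ for all $i\geq k$.

The kernel of $\delta$ is the product of the normal closures of $y_1,\ldots,y_m$.
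By Proposition~\ref{closure}, applied with $Y'$ in place of $Y$, the chain $W_i\cap\ker\delta$ also stabilizes.
Therefore so does the chain $W_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) is the case $S=\varnothing$.
For (ii), let $S=X_0$ be the set of constants.
Varieties of pointed groups of exponent four correspond to the normal subgroups of $B$ invariant under all endomorphisms fixing $X_0$.
So each is defined by $x^4=1$ and finitely many further laws.

For (iii), a theorem of Kueker~\cite{Kueker} implies that a subset of a countable structure with fewer than $2^{\aleph_0}$ automorphic images is invariant under the pointwise stabilizer of a finite set $S$.
By Theorem~\ref{main}, a normal subgroup with this property is the normal closure of finitely many orbits of that stabilizer.
There are only countably many choices for $S$ and for these orbits.
\end{proof}

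\section{Conclusion}
We have shown that the chain condition behind the finite basis theorem for exponent four needs only automorphisms, and that it persists when finitely many elements are held fixed.
In particular, the failure of finite bases for pointed groups found by Bryant~\cite{Bryant82} cannot occur in exponent four.
The corresponding statement for representations satisfying $(x-1)^3=0$ holds over every commutative Noetherian ring of characteristic two.

Two natural questions remain.
First, we do not know whether every characteristic subgroup of $B$ is fully invariant.
Second, constants allow one to name inner automorphisms, and one may ask about arbitrary ones.
Given a finite group $Q$, is every variety of groups of exponent four with an action of $Q$ finitely based?
In that setting each variable carries $2|Q|$ legs rather than two, and Lemma~\ref{wqo} no longer applies.

\end{document}
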